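# The Walk Distances in Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The walk distances are logarithmic transforms of the matrix $\sum_k(tA)^k$, where $A$ is the adjacency matrix of a graph. We determine their behavior on random geometric graphs, where the resistance distance is known to degenerate. In dimension at least four, once the mean degree $\lambda$ exceeds a constant multiple of $\ln n$, the walk distance is a nonrandom function of the Euclidean distance up to an additive error $O(\sqrt{\ln n/\lambda})$. This holds for all pairs of interior vertices at once, however far apart they are. We also obtain error bounds in dimensions two and three. A central limit theorem shows that all these bounds are sharp up to a factor $\sqrt{\ln n}$. The approximation extends to the logarithmic forest distances and to hitting-time distances. For nonuniform samples, all three families converge to explicit length metrics.

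## 1. Introduction

A graph built by joining nearby sample points carries two classical distances, and each has a known defect. The resistance distance forgets the geometry: von Luxburg, Radl and Hein [14] showed that on large geometric graphs it is asymptotic to $1/\deg i+1/\deg j$. The shortest path distance recovers the underlying metric to first order [8, 9]. However, it takes integer values, so it cannot resolve lengths below the connection radius.

Chebotarev's logarithmic forest distances [4] and walk distances [5] fill the gap between these two. They are graph-geodetic, have the classical distances as limiting cases, and perform well in clustering experiments [13]. What they measure in a large graph has remained unclear. Hashimoto, Sun and Jaakkola [11] listed the logarithmic forest distances among those whose statistical properties were unknown. They proved consistency for a Laplace-transformed hitting time of a reweighted random walk. Their theorem concerns a fixed pair of vertices and degrees growing as a power of $n$, and it gives no rate.

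In this paper we answer the question for the walk distances themselves. Let $s$ be the Euclidean distance between $i$ and $j$ in units of the connection radius. In dimension $D\ge4$, when $\lambda/\ln n\to\infty$, we prove that
$$
d_t(i,j)=m_n s+\frac{D-1}{2}\ln s+\ln\lambda+\mathrm{const}+o(1)
$$
uniformly over all distant interior pairs, where $m_n$ is nonrandom. The distances may be as large as a power of $n$, and yet the additive error tends to zero. The assumption on the degree is only just stronger than connectivity.

Comparing the graph with its continuum limit one step at a time gives an error proportional to $s$. The cancellation that removes this error is the one behind weak disorder for directed polymers [3]. For killed random walks on $\mathbb Z^D$, $D\ge4$, weak disorder was established by Flury [10], Zygouras [17], and Ioffe and Velenik [12]. The last paper treats point-to-hyperplane partition functions by renewal theory and second moments. From this literature we take the overlap integral as the measure of disorder. Our proof is otherwise different. It is an induction on distance in which concentration shows that the walk weights are nearly radial, and an exact identity then forces their radial profile.

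Section 2 fixes the notation, and Section 3 states the main approximation. Sections 4 and 5 treat walks in the continuum and walks on nearly uniform measures. The induction is carried out in Section 6. Section 7 is devoted to fluctuations and Section 8 to nonuniform samples. In Section 9, the dimensions are compared.

## 2. Notation

Fix $D\ge2$ and a bounded radial probability density $\eta$ on $\mathbb R^D$ that is nonincreasing in $|u|$ and vanishes for $|u|>1$. Points $x_1,x_2,\dots$ of $\mathbb R^D$, or of the torus $\mathbb T_L=\mathbb R^D/L\mathbb Z^D$, determine a graph $G$ with weights
$$a_{ij}=\eta(x_i-x_j)\quad(i\ne j),\qquad a_{ii}=0.$$
If $\eta$ is constant on the unit ball, this is the usual unweighted geometric graph up to a factor.

The points will form a Poisson process of intensity $\lambda$ in a region of size $L$. Thus $\lambda$ is the mean weighted degree, and the number of vertices is of order $n=\lambda L^D$. Throughout, $n\to\infty$ and $L/\ln n\to\infty$. Set
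$$
\epsilon=\sqrt{\frac{\ln n}{\lambda}},\qquad 
V=\begin{cases}\sqrt L,&D=2,\\ \ln L,&D=3,\\ 1,&D\ge4,\end{cases}
\qquad \delta=\epsilon\sqrt V .
$$

**Definition 1.** Fix $z\in(0,1)$ and $\beta\in[0,1]$. With $A=(a_{ij})$, let
$$
Q=(q_{ij})=\Bigl((1-\beta)I+\frac\beta\lambda\operatorname{diag}(A\mathbf 1)-\frac z\lambda A\Bigr)^{-1},\qquad
d^\beta(i,j)=-\ln\frac{q_{ij}}{\sqrt{q_{ii}q_{jj}}}.
$$

Three cases are of interest.

- $d^0$ is the *walk distance* $d_t$ of [5] with $t=z/\lambda$.
- $d^z$ is the *logarithmic forest distance* of [4], obtained from $(I+\alpha(\operatorname{diag}(A\mathbf 1)-A))^{-1}$ with $\alpha=z/((1-z)\lambda)$.
- $d^1(i,j)=-\frac12\ln(\mathbb E_iz^{\mathsf T_j}\,\mathbb E_jz^{\mathsf T_i})$, where $\mathsf T_j$ is the hitting time of $j$ by the random walk on $G$.

Rescaling the rows and columns of $Q$ shows that each $d^\beta$ is a walk distance of a reweighted graph (cf. [1]). Hence it is a metric when $G$ is connected and the walk series converges [5, Lemma 2].

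Put $k=z\eta$, $\nu=(D-1)/2$, and $g=\sum_{j\ge1}k^{*j}$. We write $g(s)$ for the value of this radial function at distance $s$, and we set $g_\kappa(s)=g(s)e^{-\kappa s}$. Define $m=m(z)>0$ and $b>0$ by
$$
\int k(u)e^{mu_1}du=1,\qquad b=\int u_1k(u)e^{mu_1}du .
$$
The letters $C,c$ and the $O$-terms denote positive constants that depend only on $\eta,z,\beta$ and on other data declared fixed. Note that $1/\lambda\le\epsilon\le\delta$ and $e^{-cL}\le1/n\le\epsilon$ in the range considered below.

## 3. The walk distances and the Euclidean distance

Fix a convex body $\Omega\subset\mathbb R^D$, normalized to have diameter at most $1/4$. A point of $L\Omega$ is *$\gamma$-interior* if its distance to the boundary is at least $\gamma L$.

**Theorem 1.** *Fix $\gamma>0$, and let $G$ be built on a Poisson process of intensity $\lambda$ in $L\Omega$. There are constants $\delta_0,C>0$ such that, whenever $\delta\le\delta_0$, the following holds for some nonrandom $\kappa$ with $|\kappa|\le C\epsilon$. With probability at least $1-n^{-2}$, the walk series converges at $t=z/\lambda$, and*
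$$
\bigl|d_t(i,j)-\ln\lambda+\ln g(s)-\kappa s\bigr|\le C\delta,\qquad s=|x_i-x_j|, \tag{1}
$$
*for all distinct $\gamma$-interior vertices $i,j$.*

**Theorem 2.** *Let $G$ be built on a Poisson process of intensity $\lambda$ in $\mathbb T_L$. For every $\beta\in[0,1]$, the conclusion of Theorem 1 holds for $d^\beta$ and all distinct vertices with $s\le L/4$.*

The proofs are completed in Section 6. Conditioning on the number of points being its rounded mean multiplies the failure probability by $O(\sqrt n)$. So both theorems also apply to independent uniform samples.

Theorem 1 and Lemma 1 below immediately give the following.

**Corollary 1.** *Let $\delta\to0$, and put $m_n=m+\kappa$ and $\hat d=d_t(i,j)-\ln\lambda$. With probability tending to one, uniformly over $\gamma$-interior pairs with $s\to\infty$,*
$$
\hat d=m_ns+\nu\ln\frac{2\pi s}{m}+\ln b+o(1),\qquad
m_ns=\hat d-\nu\ln\frac{2\pi\hat d}{m^2}-\ln b+o(1).
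$$

Thus, up to one global scale factor, large Euclidean distances can be read off from the walk distances with an error that is small compared with the connection radius.

## 4. Walk weights in the continuum

The first lemma is a renewal estimate of the classical Ney–Spitzer type [15].

**Lemma 1.** *The function $g$ is bounded, positive and nonincreasing in $s$. It satisfies $g=k+k*g$, and*
$$g(s)\sim b^{-1}\Bigl(\frac m{2\pi s}\Bigr)^{\nu}e^{-ms}\qquad(s\to\infty).$$
*In particular, $g(s)\asymp(1+s)^{-\nu}e^{-ms}$ for all $s\ge0$.*

**Proof.** Convolution preserves radial nonincreasing functions, $\|k^{*j}\|_\infty\le z^{j-1}\|k\|_\infty$, and $k$ is positive near $0$. This gives the assertions preceding the asymptotic formula.

The probability density $\tilde k(u)=k(u)e^{mu_1}$ has mean $be_1$ and a diagonal covariance matrix. Its transverse variances equal $b/m$, because the Laplace transform of $k$ is radial. We have $g(s)=e^{-ms}\sum_j\tilde k^{*j}(se_1)$.

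By Hoeffding's inequality, the terms with $|j-s/b|>s/(2b)$ contribute $O(e^{-cs})$ to the sum. For the other terms, use the local limit theorem [2, Theorem 19.2]:
$$|\tilde k^{*j}(u)-\phi_j(u)|\le Cj^{-(D+1)/2}\bigl(1+|u-jbe_1|/\sqrt j\bigr)^{-3},$$
where $\phi_j$ is the Gaussian density with the same mean and covariance. The errors sum to $O(s^{-D/2})$. The Gaussian terms form a Riemann sum asymptotic to $b^{-1}(2\pi s/m)^{-\nu}$. ∎

Given $x,y\in\mathbb R^D$, we always write $s=|x-y|$. For a third point $w$, put
$$
a=|w-x|,\quad a'=|w-y|,\quad J=a+a'-s,\quad p(w)=\frac{g(a)g(a')}{g(s)},\quad \bar p=p\,e^{mJ/2}.
$$
The function $p$ is the density of visits to $w$ by a walk from $x$ to $y$, and $\int p^2$ is the overlap of two such walks.

**Lemma 2.**

*(a) $\bar p\le C(1+\min(a,a'))^{-\nu}e^{-mJ/2}$, and $\bar p(w')\le C\bar p(w)$ for $|w-w'|\le2$.*

*(b) $\int_{\min(a,a')\le u}\bar p\le C(1+u)$ and $\int\bar p\le C(1+s)$.*

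*(c) If $s\le L$, then $\int\bar p^2\le CV$. If $s\asymp L$, then $\int_{J\le1}p^2\ge cV$.*

**Proof.** Part (a) follows from Lemma 1, since $\max(a,a')\ge s/2$.

For the upper bounds, by symmetry consider only the region $a\le a'$. Let $\vartheta$ be the angle between $w-x$ and $y-x$. Then $J\ge a(1-\cos\vartheta)$ and $J\ge 2a-s$. The integral of $e^{-ca(1-\cos\vartheta)}$ over the sphere of radius $a$ is at most $C(1+a)^\nu$. Consequently, for $j=1,2$, the part of this sphere lying in the region contributes at most
$$C(1+a)^{-(j-1)\nu}e^{-c(2a-s)_+}$$
to $\int\bar p^j$. Integration over $a$ gives the upper bounds.

Finally, if $1\le a\le s/4$ and $\vartheta\le a^{-1/2}$, then $J\le1$ and $p\asymp a^{-\nu}$. This gives $\int_{J\le1}p^2\ge c\int_1^{s/4}a^{-\nu}da$. ∎

By (a), the upper bounds on integrals of $\bar p$ remain valid for any measure with bounded mass on unit balls.

Let $e=(y-x)/s$, $k_1(u)=(u\cdot e)k(u)$, and
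$$\pi(w)=\frac{g(w-x)\,(k_1*g)(y-w)}{g(s)} .$$

**Lemma 3.** *There is a function $\theta(s)\to0$ as $s\to\infty$ such that, for every bounded measurable $\psi$ on $[0,\infty)$,*
$$\Bigl|\int\psi(|w-x|)\pi(w)\,dw-\int_0^s\psi\Bigr|\le\theta(s)\,s\,\|\psi\|_\infty .$$

**Proof.** We have $|\pi|\le p$. Fix a small $u>0$. If $a\notin[us,(1-u)s]$, then either $\min(a,a')\le2us$ or $J\ge us$. By Lemma 2, these points contribute at most $Cus+o(s)$ to $\int|\pi|$.

Now let $a\in[us,(1-u)s]$, and integrate $\pi$ over the sphere $|w-x|=a$. At transverse displacement $\xi=O(\sqrt s)$ from the segment $[x,y]$, Lemma 1 gives
$$
J=\frac{s|\xi|^2}{2a(s-a)}+o(1),\qquad (k_1*g)(y-w)\sim b\,g(a'),\qquad
\pi\sim\Bigl(\frac{ms}{2\pi a(s-a)}\Bigr)^{\nu}e^{-mJ}.
$$
The bound $J\ge a(1-\cos\vartheta)$ controls larger displacements. The spherical integral therefore tends to the total mass of a Gaussian density, which is $1$, uniformly in $a$. Let $u\to0$. ∎

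## 5. Walk weights of nearly uniform measures

For a measure $\mu$ on $\mathbb R^D$, define
$$
R_\mu(x,y)=\sum_{j\ge0}\int k(x-w_1)k(w_1-w_2)\cdots k(w_j-y)\,\mu(dw_1)\cdots\mu(dw_j),
$$
where the term $j=0$ is $k(x-y)$. Lebesgue measure gives $R_\mu(x,y)=g(s)$.

Put $\mathcal Kf(y)=\int k(y-w)f(w)\mu(dw)$. If $\sup\mathcal K1<1$, then $R_\mu$ is bounded and symmetric, and $R_\mu(x,\cdot)=k(\cdot-x)+\mathcal KR_\mu(x,\cdot)$. For two such measures, telescoping gives
$$
R_\mu(x,y)-R_{\mu'}(x,y)=\int R_\mu(x,w)R_{\mu'}(w,y)\,(\mu-\mu')(dw). \tag{2}
$$

**Definition 2.** A measure $\mu$ is *$\varepsilon$-uniform* if $|\mu(B\cap B')-\operatorname{vol}(B\cap B')|\le\varepsilon$ for all open or closed balls $B,B'$ such that $B$ has radius at most $1$.

Decomposing functions into their level sets, we obtain for such a measure
$$
\Bigl|\int k(y-w)f(|w-x|)\,(\mu(dw)-dw)\Bigr|\le C\varepsilon\|f\|, \tag{3}
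$$
where $\|f\|$ is the supremum of $|f|$ plus the total variation of $f$ on $[(s-1)_+,s+1]$. In particular, $\sup\mathcal K1\le z+C\varepsilon$.

**Lemma 4.** *There is a constant $s_0$ such that the following holds for every $\varepsilon$-uniform $\mu$ with $\varepsilon$ small enough. Write $R=R_\mu$.*

*(a) $|\ln(R(x,y)/g(s))|\le C\varepsilon(1+s)$.*

*(b) Suppose that $S\ge s_0$ and $|\ln(R(x,w)/g(w-x))-h|\le T$ whenever $S-1\le|w-x|\le S$. Then, for $s\ge S$,*
$$|\ln(R(x,y)/g(s))-h|\le T+C\varepsilon(s-S+1).$$

*(c) If $s\ge2$ and $|y-y'|\le\varepsilon$, then $|R(x,y)-R(x,y')|\le C\varepsilon\sup_{|w-y|\le2}R(x,w)$.*

*(d) Fix $\gamma>0$, and let $\varepsilon$ be small and $L$ large in terms of $\gamma$. If $s\le L$ and $J\ge\gamma L$ outside a set $U$, then $R_{\mu|U}(x,y)=(1+O(e^{-cL}))R(x,y)$.*

**Proof.** We begin with (b). Let $\chi=C_1\varepsilon\le1$ and
$$u_\pm(w)=g(w-x)\,e^{\pm\chi(|w-x|-S+1)}.$$
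For $s>1$, the function $k(y-w)g(w-x)/g(s)$ is a probability density in $w$. By Lemma 1, the mean of $|w-x|-s$ under this density tends to $-b$ as $s\to\infty$. Choose $s_0\ge2$ so that this mean is at most $-b/2$ for $s\ge s_0$. Then (3) yields, for $s>S$,
$$
\mathcal Ku_+(y)\le(1-\chi b/2+\chi^2+C\varepsilon)u_+(y),\qquad
\mathcal Ku_-(y)\ge(1+\chi b/2-C\varepsilon)u_-(y).
$$
Take $C_1$ large and then $\varepsilon$ small, so that $\mathcal Ku_+\le u_+$ and $\mathcal Ku_-\ge u_-$ there.

Consider the positive parts of $R(x,\cdot)-e^{h+T}u_+$ and $e^{h-T}u_--R(x,\cdot)$ on $\{|w-x|\ge S-1\}$. Each is a bounded function $v$ that vanishes on the shell $S-1\le|w-x|\le S$ and satisfies $v\le\mathcal Kv$ beyond it. Since $\sup\mathcal K1<1$, both vanish identically. This proves (b).

For (a), write $g_x=g(\cdot-x)$. Then
$$R(x,\cdot)-g_x=\mathcal K\bigl(R(x,\cdot)-g_x\bigr)+(\mathcal Kg_x-k*g_x).$$
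By (3), $|R(x,y)-g(s)|\le C\varepsilon$. This gives (a) for $s\le s_0$, and (b) extends it to all $s$.

For (c), observe that $\int|k(y-w)-k(y'-w)|\,\mu(dw)\le C\varepsilon$, again by decomposition into level sets. Now use $R(x,\cdot)=\mathcal KR(x,\cdot)$ at $y$ and $y'$.

For (d), combine (2), (a) and Lemma 2:
$$
0\le R(x,y)-R_{\mu|U}(x,y)\le g(s)e^{C\varepsilon(2+s)}\int_{U^c}p\,e^{C\varepsilon J}d\mu
\le CL\,g(s)\,e^{C\varepsilon(2+L)-m\gamma L/4}.
$$
Then apply the lower bound in (a). ∎

## 6. Walk weights of a Poisson sample

Let $\omega$ be a Poisson process of intensity $\lambda$ in $\mathbb T_L$, extended periodically to $\mathbb R^D$. Set
$$
\mu^0(B)=\frac{\#(\omega\cap B)}\lambda,\qquad
\varphi_i=\Bigl(1-\beta+\frac{\beta\deg i+k(0)}\lambda\Bigr)^{-1},\qquad d\mu=\varphi\,d\mu^0 .
$$
With $\Phi=\operatorname{diag}(\varphi_i)$, we have $Q^{-1}=\Phi^{-1}-\lambda^{-1}(zA+k(0)I)$. Expanding the inverse gives
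$$
q_{ij}=\varphi_i\mathbf 1_{\{i=j\}}+\frac{\varphi_i\varphi_j}\lambda\sum_{v\in\mathbb Z^D}R_\mu(x_i,x_j+Lv). \tag{4}
$$

Intersections of two balls form a class of finite Vapnik–Chervonenkis dimension $v_0$. For $N$ independent points, the empirical measure therefore deviates by more than $u$ on this class with probability at most $8(N+1)^{v_0}e^{-Nu^2/32}$ [7, Chapters 12–13]. Choose $O(L^D)$ balls of radius $2$ such that every unit ball in $\mathbb T_L$ lies in one of them. Apply the inequality in each, together with the Poisson tail bound for its number of points.

We obtain an event $\mathcal E$ of probability at least $1-n^{-3}$ on which $\mu^0$ is $O(\epsilon)$-uniform. On $\mathcal E$, we have $\varphi_i=1+O(\epsilon)$, so $\mu$ is $O(\epsilon)$-uniform as well.

**Theorem 3.** *There are constants $\delta_0,K>0$ such that, if $\delta\le\delta_0$, then for some nonrandom $\kappa=O(\epsilon)$, with probability at least $1-n^{-2}$, the event $\mathcal E$ occurs and*
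$$\bigl|\ln\bigl(R_\mu(x,y)/g_\kappa(s)\bigr)\bigr|\le K\delta\qquad\text{for all }x,y\in\mathbb R^D\text{ with }s\le L/4 .$$

We first record a concentration inequality. It combines the standard Lipschitz extension device with a bound of Wu.

**Lemma 5.** *Let $F$ be bounded and measurable on an event $\mathcal H$. Suppose that, for a bounded function $h\ge0$,*
$$|F(\omega)-F(\omega')|\le\sum_{w\in\omega\triangle\omega'}h(w)\qquad(\omega,\omega'\in\mathcal H).$$
*If $v\ge\lambda\int h^2$, then there is a number $c_F$ such that*
$$\mathbb P(\mathcal H\cap\{|F-c_F|>u\})\le2e^{-u^2/(4v)}\qquad(0<u\le v/\sup h).$$

**Proof.** Let $\tilde F(\omega)=\inf_{\omega'\in\mathcal H}\bigl(F(\omega')+\sum_{\omega\triangle\omega'}h\bigr)$. This function is universally measurable and integrable, and it agrees with $F$ on $\mathcal H$. Adding a point $w$ changes it by at most $h(w)$. For such a function, [16, Proposition 3.1] states that
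$$\mathbb P(\tilde F-\mathbb E\tilde F>u)\le\exp\Bigl(-\frac u{2\sup h}\ln\bigl(1+\tfrac{u\sup h}{v}\bigr)\Bigr).$$
Apply this to $\pm\tilde F$, and use $\ln(1+r)\ge r/2$ on $[0,1]$. ∎

**Proof of Theorem 3.** Write $R=R_\mu$. By Lemma 4(a), there is $\kappa_0=C\epsilon$ such that, on $\mathcal E$,
$$|\ln(R(x,y)/g(s))|\le\kappa_0(1+s). \tag{5}$$
We shall choose an integer $s_1\ge\max(s_0,3)$, then $K\ge s_1$, and finally $\delta_0$. Put $T=K\delta$ and assume $T\le1$. *The constants $C$ in this proof do not depend on $s_1$ or $K$.*

We prove the following statement by induction on the integer $S$, for $s_1\le S\le\lceil L/4\rceil$.

> $(*)_S$ There are a nonrandom $\kappa$ with $|\kappa|\le\kappa_0$ and an event $\mathcal H\subset\mathcal E$ of probability at least $1-Sn^{-3}$ on which $|\ln(R(x,y)/g_\kappa(s))|\le T$ for all $x,y$ with $s\le S$.

By (5), $(*)_{s_1}$ holds with $\kappa=0$ if $K\ge Cs_1$. Assume $(*)_S$ with $S<L/4$.

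*Step 1: a bound at all distances.* By Lemma 4(b), on $\mathcal H$ we have, for all $x,y$,
$$|\ln(R(x,y)/g_\kappa(s))|\le T+C\epsilon\bigl(1+(s-S)_+\bigr). \tag{6}$$
If $s\le S+2$, then $a,a'\le S+2+J$. Hence, for any two configurations in $\mathcal H$, with measures $\mu$ and $\mu'$,
$$R_\mu(x,w)R_{\mu'}(w,y)\le Cg_\kappa(s)\,p(w)e^{C\epsilon J}\le Cg_\kappa(s)\bar p(w). \tag{7}$$

*Step 2: the walk weights are nearly radial.* Fix $x,y$ with $2\le s\le S+2$. Let $U$ be the ball of radius $L/3$ centered at their midpoint, and let $U^+$ be the concentric ball of radius $L/3+1$. Outside $U$ we have $J\ge L/3$. So Lemma 4(d) gives
$$R_{\mu|U}(x,y)=(1+O(1/n))R(x,y)\quad\text{on }\mathcal E.$$
The variable $R_{\mu|U}(x,y)$ depends only on the points in $U^+$, and this ball embeds in the torus. By the invariance of the Poisson process under rigid motions, its law depends only on $s$. Let $M(s)$ be its lower median, which is a measurable function of $s$.

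Let $\omega,\omega'\in\mathcal H$. A point of $\omega\triangle\omega'$ carries mass $O(1/\lambda)$. At a common point $u$, the two values of $\varphi$ differ by at most $C/\lambda$ times the number of points of $\omega\triangle\omega'$ within distance $1$ of $u$. Every unit ball contains $O(\lambda)$ points. Therefore (2), (7) and Lemma 2(a) show that $F=R_{\mu|U}(x,y)/g_\kappa(s)$ satisfies the hypothesis of Lemma 5 with
$$h=C\lambda^{-1}\bar p\,\mathbf 1_{U^+}.$$
By Lemma 2(c), we may take $v=CV/\lambda$. Apply Lemma 5 with $u$ a large constant multiple of $\delta=\sqrt{V\ln n/\lambda}$. This is admissible when $\delta_0$ is small.

Since $\mathbb P(\mathcal H)>3/4$, the resulting center $c_F$ lies within $u$ of the median of $F$. We obtain
$$
\mathbb P\bigl(\mathcal H\cap\{|R(x,y)-M(s)|>C\delta g_\kappa(s)\}\bigr)\le n^{-D-6}. \tag{8}
$$

Take a periodic grid that has a point within $\epsilon/2$ of every point of $\mathbb R^D$. Up to periodicity, there are $O(n^{D+2})$ grid pairs with $2\le s\le S+2$. Remove their exceptional events in (8) from $\mathcal H$, and call the remaining event $\mathcal H'$. Then $\mathbb P(\mathcal H')\ge1-(S+1)n^{-3}$.

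Any pair with $3\le s\le S+1$ is close to a grid pair $(x',y')$, at distance $s'$ say. By Lemma 4(c) and (6), $R(x,y)-R(x',y')=O(\epsilon g_\kappa(s))$ on $\mathcal H$. Some configuration in $\mathcal H'$ also avoids the exceptional event of $(x,y)$, so $M(s)-M(s')=O(\delta g_\kappa(s))$.

Define $\psi(s)=M(s)/g_\kappa(s)-1$ on $[3,S+1]$, and $\psi=0$ elsewhere. Using (5) for $s<3$, we conclude that on $\mathcal H'$,
$$
R(x,y)=g_\kappa(s)\bigl(1+\psi(s)+O(\delta)\bigr)\qquad\text{for all }x,y\text{ with }s\le S+1. \tag{9}
$$
By (6) and (5), the nonrandom function $\psi$ satisfies
$$\|\psi\|_\infty\le CT,\qquad |\psi(s)|\le Cs_1\delta\quad(s\le s_1). \tag{10}$$

*Step 3: an equation for $\psi$.* Fix $x,y$ with $s_1\le s\le S+1$. The projections of the steps of any walk from $x$ to $y$ onto $e$ add up to $s$. Marking one step of the walk gives the exact identity
$$
\begin{aligned}
sR(x,y)={}&\int k_1(w'-x)R(w',y)\,\mu(dw')+\int R(x,w)k_1(y-w)\,\mu(dw)\\
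&+\iint R(x,w)\,k_1(w'-w)\,R(w',y)\,\mu(dw)\mu(dw').
\end{aligned}\tag{11}
$$
All the series converge absolutely on $\mathcal E$. The same identity holds for $g$ and Lebesgue measure.

Let $|w-w'|\le1$. Call $(w,w')$ *exceptional* if $|w-x|>S+1$ or $|w'-y|>S+1$. On $\mathcal H'$,
$$
R(x,w)R(w',y)=e^{-\kappa s}g(w-x)g(y-w')\bigl[1+\psi(|w-x|)+\psi(|w'-y|)+\mathcal R\bigr].
$$
Here (9), (10) and $|\kappa|\le C\epsilon$ give $|\mathcal R|\le C(\delta+T^2)e^{mJ(w)/2}$ for nonexceptional pairs. For exceptional pairs, (6) gives $|\mathcal R|\le CTe^{mJ(w)/2}$. An exceptional pair has $\min(a,a')\le J+1$, so $\bar p(w)\le Ce^{-c\min(a,a')}$ there. Thus the exceptional region has bounded $\bar p\,d\mu^0$-mass.

Define a random variable $Z$ from the right side of (11) as follows. Replace $R$ by $g$ and $\mu$ by $\mu^0$. Insert the factor $1+\psi(|w-x|)+\psi(|w'-y|)$ in the double integral. Then divide by $g(s)$.

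Now divide (11) by $g_\kappa(s)$. By (6), the two single integrals differ from their counterparts in $Z$ by $O(T)$. The preceding estimates, Lemma 2(b), and $\varphi=1+O(\epsilon)$ handle the double integral. Hence, on $\mathcal H'$,
$$
s(1+\psi(s))=Z+O\bigl((\delta+T^2)s+T\bigr). \tag{12}
$$

The integrands in $Z$ are nonrandom, and $k_1(0)=0$. By Mecke's formula, $\mathbb EZ$ is obtained by replacing $\mu^0$ with Lebesgue measure. The continuum version of (11) and the commutativity of convolution give
$$\mathbb EZ=s+2\int\psi(|w-x|)\pi(w)\,dw .$$
Splitting the integrals into unit cubes and using Minkowski's inequality and Lemma 2, we get $(\mathbb EZ^2)^{1/2}\le Cs$. The complement of $\mathcal H'$ has probability at most $n^{-2}$, so it contributes $O(s/n)$ to $\mathbb EZ$.

Take expectations over $\mathcal H'$ in (12), and apply Lemma 3. With $\theta_1=\sup_{s\ge s_1}(\theta(s)+1/s)$, we obtain
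$$
\Bigl|\psi(s)-\frac2s\int_0^s\psi\Bigr|\le\Delta:=C\bigl(s_1\delta+T^2+\theta_1T\bigr). \tag{13}
$$
By (10), this also holds for $0<s\le s_1$.

*Step 4: $\psi$ is nearly linear.* Let $\Psi(s)=s^{-2}\int_0^s\psi$. By (13), $|\Psi'(s)|\le\Delta/s^2$ almost everywhere. Hence $|\Psi(s)-\Psi(S+1)|\le\Delta/s$. Using (13) once more,
$$|\psi(s)-2\Psi(S+1)\,s|\le3\Delta\qquad(0<s\le S+1).$$
Set $\kappa'=\kappa-2\Psi(S+1)$. Taking logarithms in (9), we find that on $\mathcal H'$, for $s\le S+1$,
$$
|\ln(R(x,y)/g_{\kappa'}(s))|\le C_2\bigl(s_1\delta+T^2+\theta_1T\bigr).
$$
Choose $s_1$ so that $C_2\theta_1\le1/3$. Next choose $K\ge3C_2s_1$, large enough for the base case. Finally choose $\delta_0$ so small that $C_2T\le1/3$ and all the preceding smallness requirements hold. The right side is then at most $T$.

If $|\kappa'|>\kappa_0$, replace $\kappa'$ by the nearer of $\pm\kappa_0$. This improves one side of the last inequality, and the other side follows from (5) and $\kappa_0\le T$. We have proved $(*)_{S+1}$, and with it the theorem. ∎

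**Proof of Theorem 2.** Use (4), with representatives at distance $s\le L/4$. The terms with $v\ne0$ correspond to distances at least $3L/4$. By (5), their sum is $O(e^{-cL}g_\kappa(s))$. Also, $\varphi_i$ and $q_{ii}$ are $1+O(\epsilon)$. Theorem 3 gives the result. ∎

**Proof of Theorem 1.** Embed $L\Omega$ in $\mathbb T_L$ and extend the Poisson process to the whole torus. Take $\beta=0$, so that $\varphi=(1+k(0)/\lambda)^{-1}$ is constant. Put $R^\Omega=R_{\mu|L\Omega}$. On $\mathcal E$, all row sums of $tA$ are less than $1$, and
$$
\bigl((I-tA)^{-1}\bigr)_{ij}=\varphi\mathbf 1_{\{i=j\}}+\lambda^{-1}\varphi^2R^\Omega(x_i,x_j). \tag{14}
$$
By convexity, the segment joining two $\gamma$-interior points is $\gamma$-interior. Hence $J\ge cL$ outside $L\Omega$. Lemma 4(d) allows us to replace $R^\Omega$ by $R_\mu$, and Theorem 3 applies. ∎

## 7. Fluctuations of the walk distances

We return to the setting of Theorem 1. Let $x=L\xi$ and $y=L\zeta$, where $\xi\ne\zeta$ are fixed points in the interior of $\Omega$. By Lemma 2(c),
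$$\sigma^2:=\lambda^{-1}\int_{L\Omega}p^2\asymp V/\lambda .$$

**Theorem 4.**

*(a) Let $\delta\to0$, and add $x$ and $y$ to the vertex set. For some nonrandom $c_n$, the variable $(d_t(x,y)-c_n)/\sigma$ converges in law to a standard normal variable.*

*(b) Let $\epsilon\to0$. Suppose that, for some nonrandom $\kappa$ and every $\gamma>0$, the maximum of the left side of (1) over distinct $\gamma$-interior vertices tends to zero in probability. Then $V/\lambda\to0$.*

Both parts follow from one lemma.

**Lemma 6.** *Let $\epsilon\to0$ and $\kappa\to0$. Suppose that, for every $\gamma>0$, $R^\Omega/g_\kappa\to1$ in probability, uniformly over pairs of $\gamma$-interior points. Then*
$$R^\Omega(x,y)/g_\kappa(s)=c_n'+\sigma N_n,$$
*where $c'_n$ is nonrandom and $N_n$ converges in law to a standard normal variable.*

**Proof.** Choose $\gamma$ so that $[x,y]$ is $2\gamma$-interior. Choose events $\mathcal H\subset\mathcal E$, of probability tending to one, on which the assumed convergence has a nonrandom rate. Put
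$$F=R^\Omega(x,y)/g_\kappa(s)-\int_{L\Omega}p\,d\mu .$$
For $\omega,\omega'\in\mathcal H$, identity (2) gives
$$
F(\omega)-F(\omega')=\int_{L\Omega}\Bigl[\frac{R^\Omega_\omega(x,w)R^\Omega_{\omega'}(w,y)}{g_\kappa(s)}-p(w)\Bigr](\mu-\mu')(dw).
$$
If $w$ is $\gamma$-interior, the bracket equals $p\,(e^{o(1)-\kappa J}-1)=o(1)\bar p$. Otherwise $J\ge cL$, and both terms are $O(e^{-cL}\bar p)$ by (5).

Lemma 5 therefore applies with $h=o(1)\bar p/\lambda$. It shows that $F$ equals a constant plus $o(\sigma)$ in probability.

The remaining term $\int_{L\Omega}p\,d\mu$ is a linear statistic of a Poisson process. Its variance is $\varphi^2\sigma^2\sim\sigma^2$, and its summands are $O(1/\lambda)=o(\sigma)$. Hence it is asymptotically normal. ∎

**Proof of Theorem 4.** (a) The hypothesis of Lemma 6 holds by Theorem 3 and Lemma 4(d). Since $\sigma\to0$, we have $c_n'\to1$. By (2), adding the two vertices multiplies $R^\Omega(x,y)$ by $1+O(1/\lambda)$. Thus (14) gives
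$$d_t(x,y)=\ln\lambda-\ln R^\Omega(x,y)+O(1/\lambda).$$
As $1/\lambda=o(\sigma)$, taking logarithms in Lemma 6 proves (a).

(b) By (14), $R^\Omega\sim g_\kappa$ for distinct interior vertices. Applying Lemma 4(a),(d) to a pair with $s\asymp L$ shows that $\kappa\to0$.

The approximation extends to arbitrary interior points $u,u'$. For $|u-u'|\le4$, use Lemma 4(a),(d). For $|u-u'|>4$, write
$$R^\Omega(u,u')=\iint k(u-w)R^\Omega(w,w')k(w'-u')\,\mu(dw)\mu(dw')$$
and apply (3) twice.

Lemma 6 now gives $c'_n+\sigma N_n\to1$ in probability. This forces $\sigma\to0$. ∎

## 8. Nonuniform samples

Fix a positive continuous function $f$ on the unit torus. Build $G$ on a Poisson process of intensity $\lambda f(x/L)$ in $\mathbb T_L$. Put
$$\tau=\frac f{1-\beta+\beta f},$$
and assume that $z\tau<1$ everywhere. This is automatic for $\beta=z$ and $\beta=1$. For $\beta=0$, it is the asymptotic condition for convergence of the walk series. Let $d_f$ be the length metric with line element $m(z\tau(\xi))\,|d\xi|$.

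**Theorem 5.** *If $\lambda/\ln n\to\infty$, then, in every dimension $D\ge2$,*
$$\max_{i,j}\bigl|L^{-1}d^\beta(i,j)-d_f(x_i/L,x_j/L)\bigr|\to0\quad\text{in probability}.$$

**Proof.** Define $\mu$ as in Section 6. The same empirical estimate shows that, with probability tending to one, $G$ is connected, $\deg i/\lambda=f(x_i/L)+o(1)$ uniformly, and $\mu_*=\mu/\tau(\cdot/L)$ is $o(1)$-uniform. In particular, (4) holds and $q_{ii}\asymp1$.

For the lower bound, we use an exponential barrier, as in Agmon's method. Let $h$ be a smooth function on the unit torus with $|\nabla h|<m(z\tau)$ everywhere, and set $u(w)=e^{-Lh(w/L)}$. Half-spaces are monotone limits of balls, so the uniformity of $\mu_*$ gives
$$
\frac{\mathcal Ku(y)}{u(y)}=\tau\int k(v)e^{v\cdot\nabla h}dv+o(1)\le1-c,
$$
where $\tau$ and $\nabla h$ are evaluated at $y/L$. Summing the walk series yields $q_{ij}\le Cu(x_i)/u(x_j)$. By symmetry,
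$$d^\beta(i,j)\ge L\,|h(x_i/L)-h(x_j/L)|-O(1).$$
Take for $h$ mollifications of $(1-\theta)d_f(\xi,\cdot)$, with $\xi$ in a finite net. Letting $\theta$ and the mesh of the net tend to zero proves the uniform lower bound.

For the upper bound, fix a small ball $U$ of radius $3r$ in the unit torus, and let $\tau_0=\min_{\overline U}\tau$. On $LU$ we have $\mu\ge\tau_0\mu_*$. Apply Lemma 4(a),(d) to the measure $\mu_*$ and the kernel $\tau_0k$. For points in the concentric ball of radius $rL$, this gives
$$R_\mu(x,y)\ge e^{-m(z\tau_0)s-o(L)}.$$
Since $\ln\lambda=o(L)$, formula (4) gives $d^\beta(i,j)\le m(z\tau_0)s+o(L)$ for vertices in that ball.

Approximate a minimizing curve by a polygon with finitely many short sides, and choose a vertex within distance $1$ of each corner. The triangle inequality gives the upper bound. A finite net of endpoints, together with the same local estimate, makes it uniform. ∎

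The function $m$ is decreasing. So the walk distances and the logarithmic forest distances shrink in dense regions, which is the behavior wanted in clustering. For $\beta=1$, we have $\tau\equiv1$. The hitting-time distance then recovers the flat metric for every density, without any reweighting.

## 9. Comparison of dimensions

Table 1 summarizes Theorems 1 and 4(a).

| $D$ | Uniform error bound | Fluctuation of a distant pair | The error vanishes if |
|---|---|---|---|
| $2$ | $L^{1/4}\sqrt{\ln n/\lambda}$ | $L^{1/4}/\sqrt\lambda$ | $\lambda\gg n^{1/5}(\ln n)^{4/5}$ |
| $3$ | $\sqrt{\ln L\,\ln n/\lambda}$ | $\sqrt{\ln L/\lambda}$ | $\lambda\gg\ln L\,\ln n$ |
| $\ge4$ | $\sqrt{\ln n/\lambda}$ | $1/\sqrt\lambda$ | $\lambda\gg\ln n$ |

*Table 1. The accuracy of the walk distances, in units of the connection radius.*

In the plane, Theorem 4(b) shows that, among degrees $\lambda\gg\ln n$, the condition $\lambda\gg n^{1/5}$ is necessary for a vanishing error. So the exponent $1/5$ is exact. For comparison, the planar estimator of Dani, Díaz, Hayes and Moore [6] combines shortest paths with counts of common neighbors. Its error bound falls below the connection radius once the degree exceeds $n^{3/7}$, and it covers boundary vertices as well.

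Our results concern a fixed parameter $z$, so they do not cover the long walk limit $z\to1$. The correction $\kappa$ is constructed but not given by a closed formula. For nonuniform samples we have obtained only the first-order limit, and we do not know whether an analogue of (1) holds there.
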